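\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gf}{{\mathrm{GF}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\m}{{\mathrm{m}}}
\newcommand{\lcm}{{\mathrm{lcm}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}

\begin{document}

\title{Short Proofs of the Dimension Formulas for LCD BCH Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Ding and Li determined the dimensions of LCD BCH codes of lengths $q^\ell+1$ and $(q^m-1)/(q-1)$ by long case analyses of $q$-adic expansions. This paper proves their formulas without $q$-adic expansions and without finding coset leaders or coset sizes. The defining set is written as a union of multiples of one set of small integers. Two of these multiples can overlap only when their indices differ by half a period, and the overlap is found by one division by $q^{m/2}+1$.
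\end{abstract}

\section{Introduction}

In what follows, $q$ is a prime power and $n>1$ is an integer coprime to $q$. A linear code of length $n$ over $\gf(q)$ is \emph{LCD} if it meets its dual only in the zero vector, and is \emph{reversible} if every codeword read backwards is again a codeword. We write $k$ for the dimension and $d$ for the minimum distance, with $d=\infty$ for the zero code.

Massey introduced reversible codes \cite{Massey64}, and Yang and Massey characterised the cyclic codes that are LCD \cite{YM94}. Aly, Klappenecker and Sarvepalli found the dimension of narrow-sense BCH codes with small designed distance \cite{AKS}. Li, Ding and Li computed the dimensions of LCD BCH codes of lengths $q^\ell+1$ and $(q^m-1)/(q-1)$ \cite{LDL}. Their main theorem \cite[Theorem 29]{LDL} treats the second length for even $m$. Its proof uses a lemma of \cite{AKS} and two further lemmas on $q$-adic digits \cite[Lemmas 25 and 26]{LDL}, which together split into fifteen cases.

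Later work reached other lengths and larger designed distances. Li, Li, Ding and Liu treated primitive LCD BCH codes \cite{LLDL}. Liu, Ding and Li covered odd $m$ and widened the range for length $q^\ell+1$ \cite{LiuDL}. Zhu, Shi, Wang and Helleseth gave a criterion for coset leaders modulo $q^\ell+1$ \cite{ZSWH}. Zhu, Sun and Kai rederived and generalised the narrow-sense formula of \cite{LDL} by passing from the modulus $n$ to the modulus $q^m-1$ \cite{ZSK}, and Zheng, Sze and Huang took this method much further \cite{ZSH}. These last two papers rely on digit classifications of the coset leaders modulo $q^m-1$. The reversible code of \cite[Theorem 29]{LDL} requires, in addition, the intersection of the narrow-sense defining set with its negative.

Our aim is a short and self-contained proof of the main theorem of \cite{LDL}, restated below in Theorem~\ref{thm-main}. The proof consists of Lemmas~\ref{lem-count} and~\ref{lem-half} and a substitution. Short cosets, repeated cosets and cosets equal to their negatives, which are handled separately in \cite{LDL}, all turn out to be solutions of one congruence and are counted together. The same lemmas give the other BCH dimension theorems of that paper \cite[Theorems 17, 24 and 27]{LDL}.

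Two ingredients have earlier sources. The idea of reducing an exponent to half a period and then comparing sizes is taken from \cite[proof of Theorem 3]{AKS}, and also appears in \cite[Lemma 23]{LDL}. Divisibility by $q^{m/2}+1$ was used in \cite[Lemma 7]{ZSK} to detect cosets of size $m/2$, which corresponds to the case $y=z$ of Lemma~\ref{lem-half}. Here we solve the congruence for all pairs $(y,z)$ of either sign, and read the dimension off the number of solutions.

\section{$q$-cyclotomic cosets, BCH codes and a counting lemma}

Fix a primitive $n$-th root of unity $\beta$ in an extension of $\gf(q)$. For an integer $y$, put $C_y=\{yq^i \bmod n: i\geq 0\}\subseteq\Z_n$. The minimal polynomial of $\beta^y$ over $\gf(q)$ is $\m_y(x)=\prod_{i\in C_y}(x-\beta^i)$. For a set $S$ of integers, put
$$
T(S)=\bigcup_{y\in S}C_y.
$$
For $\delta\geq 2$, the BCH code $\C_{(q,n,\delta,b)}$ is the cyclic code generated by $\lcm(\m_b(x),\ldots,\m_{b+\delta-2}(x))$. Its \emph{defining set} is $T=T(\{b,\ldots,b+\delta-2\})$, and its dimension is $n-|T|$. We use two standard facts.
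\begin{itemize}
\item If $T$ contains $w-1$ consecutive integers modulo $n$, then $d\geq w$. This is the BCH bound \cite[Ch.~7, Theorem 8]{MS77}.
\item If $T=-T$, then the code is reversible and LCD \cite{Massey64,YM94}.
\end{itemize}

Define
$$
A_\delta=\{y: 1\leq y\leq\delta-1,\ q\nmid y\},\qquad B_\delta=A_\delta\cup(-A_\delta),
$$
and
$$
N_\delta=|A_\delta|=\delta-1-\left\lfloor\frac{\delta-1}{q}\right\rfloor=\left\lceil\frac{(\delta-1)(q-1)}{q}\right\rceil.
$$
Since $C_{qy}=C_y$, the defining set of $\C_{(q,n,\delta,1)}$ is $T(A_\delta)$, and that of $\C_{(q,n,2\delta,1-\delta)}$ is $\{0\}\cup T(B_\delta)$. The second code is therefore reversible and LCD, and has $d\geq2\delta$. Also, $0\notin T(S)$ when no element of $S$ is divisible by $n$.

All the dimensions in this paper come from the next lemma.

\begin{lemma}\label{lem-count}
Let $S$ be a nonempty set of integers of absolute value at most $t$, none of them divisible by $q$. Let $r\geq1$ be such that $q^rS$ and $S$ have the same image in $\Z_n$.
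\begin{enumerate}
\item If $t(q^{\lfloor r/2\rfloor}+1)<n$, then $|T(S)|=r|S|$.
\item If $r=2h$ is even and $t(q^{h-1}+1)<n$, then
$$
|T(S)|=r|S|-hP(S),
$$
where $P(S)$ is the number of pairs $(y,z)\in S\times S$ with $yq^h\equiv z\pmod n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S_i$ be the image of $q^iS$ in $\Z_n$. Then $S_{i+r}=S_i$ and $T(S)=S_0\cup\cdots\cup S_{r-1}$. Either hypothesis gives $2t<n$, and $q$ is a unit modulo $n$. Hence $|S_i|=|S|$ and $|S_i\cap S_{i+j}|=|S_0\cap S_j|$.

If $j\geq1$ and $t(q^j+1)<n$, then $S_0\cap S_j=\emptyset$. Indeed, for $y,z\in S$ we have $|yq^j-z|<n$, so $yq^j\equiv z\pmod n$ would force $z=yq^j$, a multiple of $q$.

Any two of the $r$ sets can be written as $S_i$ and $S_{i+j}$ with $1\leq j\leq\lfloor r/2\rfloor$. In the first case the $r$ sets are thus pairwise disjoint. In the second case only $j=h$ can give an overlap. So the $h$ sets $S_i\cup S_{i+h}$ with $0\leq i<h$ are pairwise disjoint, and each has $2|S|-P(S)$ elements.
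\end{proof}

\section{Reversible BCH codes of length $q^\ell+1$ over $\gf(q)$}

In this section $n=q^\ell+1$ with $\ell\geq1$. The following is \cite[Theorem 17]{LDL}, apart from two triples for which the formula stated there is false.

\begin{theorem}\label{thm-anti}
Let $3\leq\delta\leq q^{\lfloor(\ell-1)/2\rfloor}+3$ and $(q,\ell,\delta)\notin\{(2,3,5),(3,1,4)\}$. Then $\C_{(q,n,\delta,0)}$ is reversible, and
$$
k=q^\ell-2\ell\left(\delta-2-\left\lfloor\frac{\delta-2}{q}\right\rfloor\right),\qquad d\geq2(\delta-1).
$$
Its generator polynomial is $(x-1)\prod_{y\in A_{\delta-1}}\m_y(x)$.
\end{theorem}

\begin{proof}
Put $S=B_{\delta-1}$. As $q^\ell\equiv-1\pmod n$, the sets $q^\ell S$ and $S$ have the same image in $\Z_n$, and the defining set is $\{0\}\cup T(S)$. This set is closed under negation and contains $-(\delta-2),\ldots,\delta-2$, which gives the reversibility and the bound on $d$.

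Let $t=\max S$, $u=\lfloor(\ell-1)/2\rfloor$ and $v=\lfloor\ell/2\rfloor$, so that $t\leq q^u+1$ and $u+v=\ell-1$. We claim that $t(q^v+1)<n$. The inequality $(q^u+1)(q^v+1)<q^\ell+1$ is equivalent to $q^{-u}+q^{-v}<q-1$. This holds unless $q=2$ and $\ell\leq3$, or $(q,\ell)=(3,1)$. In those cases the hypotheses leave only $t=1$, and the claim follows from $v<\ell$.

The first part of Lemma~\ref{lem-count}, with $r=\ell$, now gives $|T(S)|=2\ell N_{\delta-1}$, and hence the dimension. The generator polynomial has degree $1+2\ell N_{\delta-1}$ and divides the stated product. The degree of that product is no larger, because $|C_y|\leq2\ell$. So the two are equal.
\end{proof}

The two exclusions are necessary. For $(2,3,5)$ and $(3,1,4)$ the code is zero, whereas the formula returns $-4$ and $-1$. The cause is the short coset $\{3,6\}$ modulo $9$ in the first case and $\{2\}$ modulo $4$ in the second.

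\section{Reversible BCH codes of length $(q^m-1)/(q-1)$ over $\gf(q)$}

From now on $n=(q^m-1)/(q-1)$, so that $q^m\equiv1\pmod n$. The assumption $q\geq3$ made in \cite{LDL} for this length is not needed.

\subsection{Small designed distances}

We begin with \cite[Theorem 24]{LDL}, where no overlap occurs.

\begin{theorem}\label{thm-small}
If $2\leq\delta\leq q^{\lfloor(m-1)/2\rfloor}$, then $\C_{(q,n,2\delta,1-\delta)}$ is reversible, with $k=n-1-2mN_\delta$ and $d\geq2\delta$.
\end{theorem}

\begin{proof}
Only the dimension needs proof. With $u=\lfloor(m-1)/2\rfloor\leq v=\lfloor m/2\rfloor$ we have
$$
(\delta-1)(q^v+1)\leq(q^u-1)(q^v+1)<q^{m-1}<n.
$$
Apply the first part of Lemma~\ref{lem-count} with $S=B_\delta$, $t=\delta-1$ and $r=m$.
\end{proof}

\subsection{Designed distances up to $2q^{m/2}$ for even $m$}

Let $m=2h\geq4$, and put $Q=q^h$ and $L=1+q+\cdots+q^{h-1}$. Then
$$
n=L(Q+1),\qquad Q=(q-1)L+1,\qquad L\equiv1\pmod q,\qquad L\geq q^{h-1}+1.
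$$
For $2\leq\delta\leq Q$, define
$$
\epsilon=\left\lfloor\frac{\delta-2}{L}\right\rfloor,\qquad
\bar\epsilon=\left\lfloor\frac{\delta-1}{L}\right\rfloor,\qquad
\kappa=\max\{0,\,2\epsilon-(q-2)\}.
$$
Note that $\epsilon\leq q-2$ and $\bar\epsilon\leq q-1$. The next lemma takes the place of both digit lemmas of \cite{LDL}.

\begin{lemma}\label{lem-half}
The congruence $yQ\equiv z\pmod n$ has exactly $\kappa$ solutions $(y,z)$ in $A_\delta\times A_\delta$, and exactly $2\kappa+2\bar\epsilon$ solutions in $B_\delta\times B_\delta$.
\end{lemma}

\begin{proof}
We have $yQ-z=y(Q+1)-(y+z)$ and $n=L(Q+1)$. So the congruence holds if and only if, for some integer $e$,
\begin{equation}\label{eqn-key}
y+z=e(Q+1)\quad\mbox{and}\quad y\equiv e\pmod L.
\end{equation}
Since $|y|,|z|<Q$, we must have $e\in\{0,1,-1\}$.

For $e=0$ the solutions are $(sL,-sL)$ with $1\leq|s|\leq\bar\epsilon$. Here $sL\equiv s\not\equiv0\pmod q$, so all $2\bar\epsilon$ of them lie in $B_\delta\times B_\delta$. None lies in $A_\delta\times A_\delta$.

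For $e=1$, condition \eqref{eqn-key} says that $(y,z)=(1+sL,\,1+s'L)$ with integers $s,s'$ satisfying $s+s'=q-1$. The bounds $y,z\leq\delta-1$ mean $s,s'\leq\epsilon$, that is, $q-1-\epsilon\leq s\leq\epsilon$. There are $\kappa$ such $s$. For each of them $1\leq s,s'\leq q-2$, so $y$ and $z$ are positive and not divisible by $q$. This gives $\kappa$ solutions, all in $A_\delta\times A_\delta$.

The solutions with $e=-1$ are the negatives of those with $e=1$.
\end{proof}

We can now prove the main theorem \cite[Theorem 29]{LDL}, together with its narrow-sense companion \cite[Theorem 27]{LDL}.

\begin{theorem}\label{thm-main}
Let $m\geq4$ be even and $2\leq\delta\leq q^{m/2}$.
\begin{enumerate}
\item The code $\C_{(q,n,2\delta,1-\delta)}$ is reversible and LCD, with $d\geq2\delta$ and
$$
k=n-1-2m\left\lceil\frac{(\delta-1)(q-1)}{q}\right\rceil+(\kappa+\bar\epsilon)m.
$$
\item The code $\C_{(q,n,\delta,1)}$ has $d\geq\delta$ and
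$$
k=n-m\left\lceil\frac{(\delta-1)(q-1)}{q}\right\rceil+\kappa\,\frac m2.
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Only the dimensions need proof. Since $(Q-1)(q^{h-1}+1)<(Q+1)L=n$, the second part of Lemma~\ref{lem-count} applies to $B_\delta$ and to $A_\delta$, with $t=Q-1$ and $r=m$. By Lemma~\ref{lem-half},
$$
|T(B_\delta)|=2mN_\delta-h(2\kappa+2\bar\epsilon),\qquad |T(A_\delta)|=mN_\delta-h\kappa.
$$
The two dimensions are $n-1-|T(B_\delta)|$ and $n-|T(A_\delta)|$.
\end{proof}

As $\epsilon$ is an integer, $\kappa$ equals $2\epsilon-(q-2)$ when $\epsilon\geq\lfloor(q-1)/2\rfloor$ and equals $0$ otherwise. These are the two branches in which the formulas are stated in \cite{LDL}.

For the largest $\delta$, the bound $d\geq2\delta+2$ was given in \cite[Corollary 30]{LDL}. It is attained by a codeword of a well-known type (compare \cite{LLDL,LiuDL}).

\begin{corollary}\label{cor-top}
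Let $m\geq4$ be even and $\delta=q^{m/2}$. Then $\C_{(q,n,2\delta,1-\delta)}$ has parameters
$$
\left[n,\ n-1-2mq^{m/2-1}(q-1)+(2q-3)m,\ 2q^{m/2}+2\right].
$$
\end{corollary}

\begin{proof}
Here $\epsilon=\kappa=q-2$ and $\bar\epsilon=q-1$, so Theorem~\ref{thm-main} gives the dimension. Since $\pm Q\in C_{\pm1}$ modulo $n$, the defining set contains $-Q,\ldots,Q$, and thus $d\geq2Q+2$. The polynomial $(x-1)\sum_{i=0}^{Q}x^{iL}$ has degree less than $n$ and weight $2Q+2$. It vanishes at $\beta^j$ for $|j|\leq Q$, because $\beta^L$ has order $Q+1$. It is therefore a codeword.
\end{proof}

\begin{example}
Take $(q,m,\delta)=(4,4,16)$, so that $n=85$, $L=5$ and $|B_\delta|=24$. The solutions of $16y\equiv z\pmod{85}$ in $B_\delta\times B_\delta$ are the ten pairs
$$
\pm(5,-5),\quad\pm(10,-10),\quad\pm(15,-15),\quad\pm(6,11),\quad\pm(11,6).
$$
Hence $|T(B_\delta)|=4\cdot24-2\cdot10=76$. The code has parameters $[85,8,34]$, as reported in \cite{LDL}.
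\end{example}

\section{Concluding remarks}

This paper has given the following:
\begin{itemize}
\item A proof of the main theorem of \cite{LDL} over its whole range, in which the analysis of cosets is replaced by the two conditions in \eqref{eqn-key} (see Theorem~\ref{thm-main}).
\item Proofs, from the same counting lemma, of the formulas for length $q^\ell+1$ and for small designed distances, with two degenerate exceptions identified in the former (see Theorems~\ref{thm-anti} and~\ref{thm-small}).
\item The exact minimum distance at the top of the range (see Corollary~\ref{cor-top}).
\end{itemize}

The enumeration of reversible cyclic codes and the Reed--Muller construction in \cite{LDL} already have short proofs and were not revisited. The minimum distances for general $\delta$ are not determined by our argument.

\end{document}
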